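\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}

\newcommand{\nc}{\newcommand}
\nc{\C}{\mathbb C}\nc{\Q}{\mathbb Q}\nc{\VV}{\mathbb V}
\nc{\g}{\mathfrak g}\nc{\fc}{\mathfrak c}\nc{\fm}{\mathfrak m}
\nc{\msl}{\mathfrak{sl}}\nc{\msp}{\mathfrak{sp}}\nc{\mso}{\mathfrak{so}}
\nc{\cO}{\mathcal O}\nc{\cK}{\mathcal K}\nc{\cF}{\mathcal F}
\nc{\cE}{\mathcal E}\nc{\cQ}{\mathcal Q}\nc{\cL}{\mathcal L}
\nc{\cB}{\mathcal B}\nc{\cZ}{\mathcal Z}\nc{\cM}{\mathcal M}
\nc{\la}{\lambda}\nc{\vl}{\vec\lambda}\nc{\vm}{\vec\mu}
\nc{\T}{\otimes}\nc{\tR}{\widetilde R}\nc{\tC}{\widetilde C}
\nc{\Ver}{\mathsf N}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\Ext}{Ext}
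\DeclareMathOperator{\End}{End}\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Bun}{Bun}\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Res}{Res}\DeclareMathOperator{\Pf}{Pf}

\begin{document}

\title[The Verlinde formula for simple singularities]
{The Verlinde formula for curves with simple singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the conformal blocks of $\msl_n$ on a curve with arbitrary $ADE$ singularities have the dimension given by the Verlinde formula, for all levels and all weights. For the symplectic algebras we prove the same on curves with arbitrary double points. The case of the vacuum on a cuspidal cubic is the invariant part of the known equality of the dimensions of Zhu's algebra and the $C_2$-algebra. We also show that the formula fails for some orthogonal algebras at an ordinary quadruple point.
\end{abstract}

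\maketitle

\section*{Introduction}
This paper studies the conformal blocks of WZW models on curves with singularities worse than nodes. We begin with the example that motivates it.

Let $\g$ be a simple complex Lie algebra, $e_\theta$ a highest root vector and $k$ a positive integer. Zhu's algebra and the $C_2$-algebra of level $k$ are
$$
A(\g;k)=\mathrm U(\g)/\langle e_\theta^{k+1}\rangle,\qquad
A_{[2]}(\g;k)=S(\g)/\langle \mathrm U(\g)\circ e_\theta^{k+1}\rangle .
$$
The first describes correlation functions with two marked points, and the second arises when these points collide \cite{GG}. They have the same dimension in type $\tt A$ by work of B.~Feigin, E.~Feigin and Littelmann \cite{FFL}, and in type $\tt C$ by work of E.~Feigin and Littelmann \cite{FL}. If the two points are glued together, the collision becomes the degeneration of a node to a cusp. After passing to $\g$-invariants, these theorems say that the vacuum conformal blocks of the cuspidal cubic have the same dimension as those of an elliptic curve.

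The general question is for which singular curves the Verlinde formula remains true. Tsuchiya, Ueno and Yamada \cite{TUY} proved it for nodal curves, and geometric treatments of the node were given in \cite{NR,Fa1,Su}. Belkale and Fakhruddin \cite{BF} extended uniformization of bundles to arbitrary singular curves, and pointed to a possible theory of conformal blocks on the alternative compactifications of $M_g$, which contain cusps, tacnodes and worse singularities. Coinvariants on the cuspidal cubic are also studied in \cite{SYZ}. We do not know of an earlier Verlinde formula for general weights at any singularity other than the node. Our main result is the following.

\begin{mainthm}\label{A}
Let $C$ be a connected reduced projective pointed curve of arithmetic genus $g$. Assume that either
\begin{enumerate}
\item $\g=\msl_n$ and all singularities of $C$ are simple, that is, of type $A_j$, $D_j$, $E_6$, $E_7$ or $E_8$; or
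\item $\g=\msp_n$, with $n$ even, and all singularities of $C$ are of type $A_j$.
\end{enumerate}
Then, for every level $k$ and all weights $\vl$ of level $k$, the space of conformal blocks on $C$ has dimension equal to the Verlinde number $\Ver_g(\vl)$.
\end{mainthm}

In particular, conformal blocks form a vector bundle over any reduced base of a family of such curves. Theorem~\ref{A} is equivalent to a local statement about the integrable modules $L(\mu)$ of level $k$.

\begin{mainthm}\label{B}
Let $\g$ and the singularity $R\subset\tR=\prod_{a=1}^b\C[[t_a]]$ be as in Theorem~\ref{A}, and put $\delta=\dim\tR/R$. Then
$$
\dim\big(L(\mu_1)\T\dots\T L(\mu_b)\big)^{\g\T R}=\Ver_{\delta-b+1}(\mu_1,\dots,\mu_b).
$$
\end{mainthm}

The right hand side is the Verlinde number of the Milnor fibre, which has genus $\delta-b+1$ and $b$ boundary circles. For example, the vectors of $L(\mu)$ killed by $\msl_n\T\C[t^3,t^5]$ form a space of dimension $\Ver_4(\mu)$.

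The proof starts from the construction of \cite{FL}, which realizes $A_{[2]}(\msp_n;k)$ by means of a Lagrangian Grassmannian. We regard this variety as a compactification of the space of ways to glue a bundle at the singular point, as in Bhosle's theory of generalized parabolic bundles \cite{Bh}. For a higher double point we use a tower of Lagrangian Grassmannians. For $SL_n$ and an arbitrary simple singularity we use a Grassmannian of modules over the Auslander algebra. Such Grassmannians were used as desingularizations for finite-dimensional algebras in \cite{CFR,CS}; for Auslander orders on curves see \cite{BD}. The main point is an inequality for the canonical class of these compactifications. It turns every conformal block on the singular curve into a twisted pluricanonical form, and such forms extend to a smoothing by a theorem of Ein and Popa \cite{EP}. Extension theorems were applied in a similar spirit to families of Fano varieties in \cite{dFH}.

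We do not treat the symplectic algebras at singularities of types $D$ and $E$, and we obtain no positive result for the remaining Lie algebras. Some restrictions on the algebra and on the singularity are necessary.

Here is the plan.\\
In Section~\ref{setup} we give the definitions and reduce the problem to a local one.\\
In Section~\ref{local} we compactify the gluing data and compute canonical classes.\\
In Section~\ref{compare} we prove Theorems~\ref{A} and~\ref{B}.\\
In Section~\ref{other} we give counterexamples for other algebras and singularities.

\section{Conformal blocks and the invariants of a singularity}\label{setup}
\subsection{Definitions}
Let $G$ be the simply connected group of $\g$, and let $P_k^+$ be the set of dominant weights $\la$ with $(\la,\theta)\le k$, where $(\theta,\theta)=2$. For a tuple $\vl$ of such weights put $L(\vl)=\bigotimes_iL(\la_i)$.

A \emph{pointed curve} is a reduced projective curve $C$ with distinct smooth points $p_1,\dots,p_r$, at least one on each irreducible component, and local coordinates at these points. The complement $U$ of the $p_i$ is affine. The space of conformal blocks is the dual of
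$$
\VV(C,\vl)=L(\vl)/(\g\T\cO(U))L(\vl).
$$
The Verlinde number $\Ver_g(\vl)$ is the coefficient of $1$ in the element $\la_1\cdots\la_r(\sum_{\mu\in P_k^+}\mu\mu^*)^g$ of the fusion ring. It does not change if all weights are dualized. We write $\Ver(C,\vl)$ for the product of these numbers over the connected components of $C$, using their arithmetic genera. For smooth $C$ one has $\dim\VV(C,\vl)=\Ver(C,\vl)$, see \cite{TUY,Fa1,Be}.

\begin{lem}\label{semi}
If $C$ has planar singularities, then $\Ver(C,\vl)\le\dim\VV(C,\vl)<\infty$.
\end{lem}
\begin{proof}
The argument of \cite{TUY} applies. For each $j$ the space $L(\la)/(\g\T t^{-j}\C[t^{-1}])L(\la)$ is finite-dimensional, since it is a cyclic module over a finite-dimensional Lie algebra spanned by locally nilpotent operators. In a flat family of pointed curves over an affine variety there are functions with a pole of any sufficiently large exact order along one section and no other poles. By induction on the degree in $L(\vl)$, the coinvariants therefore form a coherent sheaf. Its formation commutes with base change. A curve with planar singularities is smoothable, so the claim follows by semicontinuity.
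\end{proof}

\subsection{Removing a singular point}
Let $o\in C$ be a singular point with completed local ring $(R,\fm)$. We denote by $\tR=\prod_{a=1}^b\C[[t_a]]$ the normalization, by $\fc$ the conductor and by $\cK$ the total ring of fractions. Put
$$
\delta=\dim\tR/R,\qquad \gamma=\delta-b+1,\qquad d_R(\vm)=\dim L(\vm)^{\g\T R}.
$$
Let $C'$ be the normalization of $C$ at $o$, with the $b$ preimages of $o$ as additional marked points. The factorization rules for Verlinde numbers give
\begin{equation}\label{fact}
\Ver(C,\vl)=\sum_{\vm}\Ver_\gamma(\vm)\,\Ver(C',\vl,\vm).
\end{equation}

\begin{prop}\label{glue}
The numbers $d_R(\vm)$ are finite, and
$$
\dim\VV(C,\vl)=\sum_{\vm}d_R(\vm)\dim\VV(C',\vl,\vm).
$$
\end{prop}
\begin{proof}
This is a variant of propagation of vacua. Let $\mathbb M$ be the level $k$ module over the central extension of $\g\T\cK$ induced from the trivial $\g\T R$-module. It is smooth because $\fc\subset R$. For $e\in G\cdot e_\theta$ write $e_a(z)=\sum_i(e\T t_a^i)z^{-i-1}$. The coefficients of all series $e_a(z)^{k+1}v$, $v\in\mathbb M$, span a submodule $\mathbb M'$. The quotient is a weak module over the $b$-th tensor power of the simple affine vertex algebra, so it is a direct sum of modules $L(\vm)$ by \cite{DLM}. The sum is finite since $\mathbb M$ is cyclic, and the multiplicities are $d_R(\vm)$ by Frobenius reciprocity.

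Put $U'=U\setminus o$. Since $\cO(U')/\cO(U)=\cK/R$, the $\g\T\cO(U')$-module $L(\vl)\T\mathbb M$ is induced from the $\g\T\cO(U)$-module $L(\vl)$. Its coinvariants are thus $\VV(C,\vl)$. It remains to show that an invariant functional $\varphi$ on it kills $L(\vl)\T\mathbb M'$.

Fix $w\in L(\vl)\T\mathbb M$ and let $x$ run over the marked points of $C'$. Consider the multilinear form
$$
(f_0,\dots,f_k)\mapsto\varphi\big((e\T f_0)\cdots(e\T f_k)w\big),\qquad f_i\in\textstyle\bigoplus_x\C((t_x)).
$$
The operators commute. Hence the form vanishes if one argument comes from $\cO(U')$, or vanishes at all $x$ to a sufficiently high order $j$. By Serre duality the form is an element of $H^0(C',\omega_{C'}(j\sum x))^{\T(k+1)}$. Its restriction to the diagonal is a rational $(k+1)$-differential with expansion $\varphi(e_x(z)^{k+1}w)\,dz^{k+1}$ at $x$. These expansions vanish at the $p_i$ by integrability. Every component contains some $p_i$, so they vanish at all $x$.
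\end{proof}

\begin{cor}\label{lower}
If $R$ is planar, then $d_R(\vm)\ge\Ver_\gamma(\vm)$.
\end{cor}
\begin{proof}
Glue $b$ projective lines at their origins so as to create the singularity $R$, and place the weights $\mu_a^*$ at infinity. This curve has genus $\gamma$, and its space of blocks has dimension $d_R(\vm)$ by Proposition~\ref{glue}. Apply Lemma~\ref{semi}.
\end{proof}

By \eqref{fact}, Proposition~\ref{glue} and induction on the number of singular points, Theorem~\ref{B} implies Theorem~\ref{A}. So we have to bound $d_R(\vm)$ from above.

\section{Grassmannians and the gluing data}\label{local}
In this section and the next, $G$ is $SL_n$ or $Sp_n$ and $R$ is as in Theorem~\ref{A}. The dual Coxeter number $h$ equals $n$ or $n/2+1$, respectively. Put $E=\tR^{n}$. The variety
$$
Z^\circ=G(\tR)/G(R)
$$
parametrizes the submodules $gR^n\subset E$, $g\in G(\tR)$, which have codimension $n\delta$. All actions of $G(\tR)$ and $GL_n(\tR)$ on varieties below factor through finite-dimensional quotients.

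\begin{thm}\label{model}
There is a smooth projective $G(\tR)$-variety $Z$ with dense open orbit $Z^\circ$ such that:
\begin{enumerate}
\item the tautological family extends to a family of $R$-submodules $\cF\subset E\T\cO_Z$ with locally free quotient of rank $n\delta$;
\item if $H$ is the determinant of this quotient, then $K_Z+2hH$ is linearly equivalent to an effective divisor whose support is exactly $Z\setminus Z^\circ$.
\end{enumerate}
\end{thm}

\subsection{Double points and the symplectic group}\label{symp}
For a singularity of type $A_j$ we can write
$$
\tR=\C[[x]]\oplus\xi\,\C[[x]],\qquad \xi^2\in\{1,x\},\qquad R=R_\delta,
$$
where $R_i=\C[[x]]\oplus x^i\xi\,\C[[x]]$. Write the symplectic form of $E$ as $\Omega=\Omega_0+\xi\Omega_1$. Then $\Omega_1$ is a perfect alternating form on $E$ as a $\C[[x]]$-module of rank $2n$.

Let $Z$ be the variety of chains $E=F_0\supset F_1\supset\dots\supset F_\delta$ in which $F_i/xF_{i-1}$ is a Lagrangian subspace of $F_{i-1}/xF_{i-1}$ for the form $x^{1-i}\Omega_1$. Inductively, $x^{-i}\Omega_1$ is perfect on $F_i$. Thus $Z$ is a tower of $\delta$ Lagrangian Grassmannians, of dimension $\delta\dim G=\dim Z^\circ$. The chain $(R_i^n)$ has stabilizer $G(R)$, so its orbit is an open copy of $Z^\circ$. The last term $F=F_\delta$ contains $x^\delta E$ and hence is an $R$-module. The relative tangent bundle of the $i$-th step is $S^2(F_{i-1}/F_i)$. Therefore
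$$
K_Z=-(n+1)H,\qquad K_Z+2hH=H.
$$

Let $\langle u,v\rangle$ be the coefficient of $x^{\delta-1}$ in $\Omega_1(u,v)$. The subspace $\bar F=F/x^\delta E$ is Lagrangian in $E/x^\delta E$, so $E/F=\bar F^*$. The Pfaffian of the alternating form $\langle\xi u,v\rangle$ on $\bar F$ is a section of $H$. It is nonzero exactly when $E=F+\xi F$, which holds on $Z^\circ$.

Conversely, if $E=F+\xi F$, then $F$ contains an $\tR$-basis of $E$. Comparing codimensions, we see that this is an $R$-basis of $F$. The form $\Omega$ is $R$-valued and perfect on $F$, so $F=gR^n$ with $g\in G(\tR)$. Finally $F_i\supset F+x^iE=gR_i^n$, and equality holds by codimension. Hence the Pfaffian vanishes exactly on $Z\setminus Z^\circ$. This proves Theorem~\ref{model} for $Sp_n$.

\subsection{The Auslander algebra and the general linear group}
Now let $R$ be any simple singularity. By a \emph{lattice} we mean a finitely generated torsion-free $R$-module. Put $N^*=\Hom_R(N,R)$. Since $R$ is Gorenstein, every lattice satisfies $N^{**}=N$ and $\Ext^{>0}_R(N,R)=0$. Since $R$ is simple, there are only finitely many indecomposable lattices \cite{GK}.

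The Auslander algebra $\Lambda$ is the endomorphism ring of their direct sum. We view finitely generated right $\Lambda$-modules as contravariant additive functors on lattices. The projective modules are the functors $P_N=\Hom_R(-,N)$. The simple modules $\Sigma_I$ are indexed by the indecomposable lattices $I$, and $\dim\Sigma_I(N)$ is the multiplicity of $I$ in $N$. The kernel of a map of lattices is a lattice, so $\Lambda$ has global dimension at most $2$.

Put $J_N=\Hom_R(N,-)^*$. For every $\Lambda$-module $F$ we have
\begin{equation}\label{ext}
\Ext^i_\Lambda(F,J_N)=\Ext^i_R(F(N),R).
\end{equation}
Indeed, this is clear for projective $F$, and a projective resolution of $F$ gives a resolution of $F(N)$ by lattices.

The inclusion $R^n\subset E$ gives an inclusion $P_{R^n}=J_{R^n}\subset J_E$ of subfunctors of $\Hom_R(-,\cK^n)$. The quotient $Q_0$ has finite length. We have $J_E(R)=E$ and $J_E(\tR)=\fc E=P_{R^n}(\tR)$, so $Q_0(\tR)=0$.

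Consider the scheme of subfunctors $F\subset J_E$ with $\dim(J_E/F)(I)=\dim Q_0(I)$ for all $I$. Every family of these contains the subfunctor generated by $J_E(\tR)$, which has finite colength. So the scheme is projective. Let $W$ be its connected component containing $P_{R^n}$, and let $W^\circ=GL_n(\tR)/GL_n(R)$ be the orbit of this point. Let $\cQ$ be the universal quotient, and put $H_I=\det\cQ(I)$ and $H=H_R$.

\begin{prop}\label{canon}
The variety $W$ is smooth, $W^\circ$ is open in it, and $K_W=-2nH$.
\end{prop}
\begin{proof}
Let $F\in W$ and $Q=J_E/F$. Multiplication by a suitable nonzerodivisor embeds $F$ into $P_{R^n}$, so $F$ has projective dimension at most $1$. By \eqref{ext}, $\Ext^1_\Lambda(F,J_E)=0$. Hence $\Ext^{>0}_\Lambda(F,Q)=0$, and $W$ is smooth with tangent space $\Hom_\Lambda(F,Q)$. At $P_{R^n}$ this space is $(E/R^n)^n$, so the orbit is open.

Write $\chi=\sum_i(-1)^i\dim\Ext^i_\Lambda$. Filtering $\cQ$ by the powers of the radical of $\Lambda$, we get in the Grothendieck group of $W$
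$$
[T_W]=\sum_I\chi(J_E,\Sigma_I)[\cQ(I)]-\sum_{I,I'}\chi(\Sigma_I,\Sigma_{I'})[\cQ(I)^\vee\T\cQ(I')].
$$
The coefficient of $H_I$ in the determinant of this expression is
$$
\chi(J_E,\Sigma_I)-\chi(Q_0,\Sigma_I)+\chi(\Sigma_I,Q_0)
=\chi(P_{R^n},\Sigma_I)-\chi(\Sigma_I,J_{R^n})+\chi(\Sigma_I,J_E).
$$
By \eqref{ext}, $\chi(\Sigma_I,J_N)=-\dim\Sigma_I(N)$. So the coefficient equals $2\dim\Sigma_I(R^n)-\dim\Sigma_I(E)$. If $I$ is a summand of $E$, then $\cQ(I)=0$. Thus $\det T_W=2nH$.
\end{proof}

\subsection{The determinant and the special linear group}
The strict inequality in Theorem~\ref{model} will come from fixing the determinant. Let $\eta$ generate the dualizing module of $R$, and define $\rho:\cK\to\C$ by $\rho(f)=\sum_a\Res_{t_a=0}f\eta$. Then $\rho(fR)=0$ if and only if $f\in R$.

For a lattice $N$ let $\underline{\End}(N)$ be the quotient of $\End_R(N)$ by the ideal $\mathcal P$ of maps factoring through free modules. It is finite-dimensional, and it is zero only if $N$ is free. The following lemma is a form of Auslander--Reiten duality. Traces are taken over $\cK$.

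\begin{lem}\label{AR}
The form $\rho(\tr uv)$ is well defined and nondegenerate on $\underline{\End}(N)$.
\end{lem}
\begin{proof}
Consider this form on $\End_\cK(\cK\T N)$. The ideal $\mathcal P$ is spanned by the maps $\ell(-)w$ with $\ell\in N^*$ and $w\in N$. So $u\in\mathcal P^\perp$ if and only if all $\ell(uw)$ lie in $R$, that is, $uN\subset N^{**}=N$. Thus $\mathcal P^\perp=\End_R(N)$, and residue duality gives $\End_R(N)^\perp=\mathcal P$.
\end{proof}

The determinant is a map from $W^\circ$ to the connected commutative linear group $\Pi=\tR^\times/R^\times$. The functional $\rho$ on $\tR/R$ defines an invariant $1$-form on $\Pi$. Let $\alpha$ be its pullback to $W^\circ$.

\begin{prop}\label{pole}
The form $\alpha$ is not regular at any point of $W\setminus W^\circ$.
\end{prop}
\begin{proof}
Let $F$ be such a point. It has the same class as $P_{R^n}$ in the Grothendieck group of $\Lambda$, which is free on the indecomposable projectives. So its minimal resolution has the form
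\begin{equation}\label{res}
0\to P_N\xrightarrow{\ \phi\ }P_{N\oplus R^n}\xrightarrow{\ \pi\ }F\to0,\qquad \phi=(\phi_1,\phi_2).
\end{equation}
Suppose that $N$ is free. By minimality $\phi$ has entries in $\fm$. But $F(\tR)$ is torsion-free, so $\phi$ splits over $\tR$, and therefore $N=0$. Then $F(R)$ is free, $F=P_{F(R)}$ and $\fc F(R)=F(\tR)=\fc E$. This means $F\in W^\circ$, a contradiction. Hence $\underline{\End}(N)\ne0$.

Put $O=\C[[s]]$ and $\Bbbk=\C((s))$. Choose an arc $\Spec O\to W$ with closed point $F$ and generic point in $W^\circ$. Extensions of scalars will be completed $\fm$-adically. By Nakayama's lemma, \eqref{res} lifts to a resolution of the family $F_O\subset J_E[[s]]$. We keep the letters $\phi,\pi$ for the lifted maps.

Take $u\in\End_R(N)$ and put $\phi'=(u,0)$. Since $\Ext^1_\Lambda(F,J_E)=0$, Nakayama's lemma gives a map $\pi':P_{N\oplus R^n}[[s]]\to J_E[[s]]$ with
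\begin{equation}\label{first}
\pi'\phi+\pi\phi'=0.
\end{equation}
It induces a map $F_O\to J_E[[s]]/F_O$, that is, a regular section $v$ of $T_W$ along the arc.

Over $\Bbbk$ our functor is projective, so the resolution has a splitting $(\iota,\psi)$, with $\pi\iota=1$, $\psi\phi=1$ and $\iota\pi+\phi\psi=1$. The vector $v$ is the value of the vector field defined by $\pi'\iota\in\mathfrak{gl}_n(\tR\,\widehat\T\,\Bbbk)$. Hence $\alpha(v)=\rho(\tr\pi'\iota)$.

Now evaluate at $R$ and invert the $t_a$. Any other splitting has the form $(\iota-\phi y,\psi+y\pi)$. By \eqref{first}, the difference $\tr\pi'\iota-\tr\psi\phi'$ is independent of the splitting. A splitting exists already over $\prod_aO((t_a))$, where the cokernel of $\phi$ is free. So this difference has coefficients in $O$. Writing $\psi=(\psi_1,\psi_2)$, we obtain
$$
\alpha(v)\equiv\rho(\tr\psi_1u)\pmod O.
$$
The identity $\psi_1\phi_1+\psi_2\phi_2=1$ shows that $\psi_1=\phi_1^{-1}$ in $\underline{\End}(N)\T\Bbbk$. At $s=0$ the element $\phi_1$ lies in the radical, by minimality. So the class of $\psi_1$ has a pole. By Lemma~\ref{AR} we can choose $u$ so that $\alpha(v)$ has a pole.
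\end{proof}

\begin{proof}[Proof of Theorem~\ref{model} for $SL_n$]
Choose an equivariant projective completion $\overline\Pi$ of $\Pi$. Let $W'\to W$ be a smooth projective $GL_n(\tR)$-equivariant modification, isomorphic over $W^\circ$, such that $W'\setminus W^\circ$ is a divisor and the determinant extends to $W'\to\overline\Pi$. Let $Z$ be the fibre over $1$, with the family $F(R)\subset E$. The group permutes the fibres over $\Pi$ transitively, so $Z$ is a translate of a general fibre. It is therefore smooth, and $Z\cap W^\circ=Z^\circ$ is dense in it. By adjunction and Proposition~\ref{canon},
$$
K_Z+2nH=K_{W'/W}|_Z .
$$
If a component of $W'\setminus W^\circ$ meets $Z$, its generic point maps into $\Pi$, so $\alpha$ is regular there. By Proposition~\ref{pole} the component is exceptional over $W$. Since $W$ is smooth, it has positive coefficient in $K_{W'/W}$. Thus $K_{W'/W}|_Z$ is effective with support $Z\setminus Z^\circ$.
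\end{proof}

\section{Comparing dimensions}\label{compare}
Take a smooth connected projective curve $\tC$ of genus $\tilde g\ge3$ and glue $b$ of its points into a singularity $R$. We get $\nu:\tC\to C$, where $C$ is integral of genus $g=\tilde g+\delta$. Mark one smooth point $p$ with the weight $0$.

\begin{thm}\label{upper}
We have $\dim\VV(C,0)\le\Ver_g(0)$.
\end{thm}

We identify a $G$-bundle with its vector bundle of rank $n$, equipped with a volume form or a symplectic form. Stability always refers to the underlying sheaf. We use three standard facts about a smooth curve of genus at least $3$ (see \cite{BL,LS}). Let $\cL$ be the inverse of the determinant of cohomology on the stack $\Bun_G$. First, the sections of $\cL^k$ are the vacuum conformal blocks. Second, the canonical bundle is $\cL^{-2h}$. Third, the bundles that are not stable have codimension at least $2$. We also need the following special case of \cite[Theorem A]{EP}.

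\begin{thm}[Ein--Popa]\label{EP}
Let $Y$ be a smooth projective variety and $S$ a smooth prime divisor. Let $\Delta$ be a $\Q$-divisor with coefficients in $[0,1)$ and simple normal crossing support disjoint from $S$. Let $A$ be a big and nef $\Q$-divisor whose augmented base locus does not contain $S$. If $m$ is a positive integer and $M=m(K_Y+S+A+\Delta)$ is integral and pseudo-effective, then $H^0(Y,M)\to H^0(S,M|_S)$ is surjective.
\end{thm}

\begin{proof}[Proof of Theorem~\ref{upper}]
We proceed in five steps.

\smallskip
{\it Step 1: Conformal blocks give sections.}
Put $\cB=\Bun_G(C)$ and $\widetilde\cB=\Bun_G(\tC)$. Trivializations on $\Spec\tR$ form a $G(\tR)$-torsor over $\widetilde\cB$. By gluing along the conductor, $\cB$ is the associated bundle with fibre $Z^\circ$. Let $\cZ\supset\cB$ be the associated bundle with fibre $Z$. It is smooth and irreducible, and proper over $\widetilde\cB$. It carries a flat family of torsion-free sheaves $\cF\subset\nu_*\cE$ on $C$, where $\cE$ is the universal bundle on $\tC$. The inverse determinants of cohomology of $\cF$ and $\cE$ are related by $\cL=\widetilde\cL\T H$. Since $G(R)$ has no nontrivial characters, $H$ is trivial on $\cB$. We claim that there is an injection
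\begin{equation}\label{inj}
\VV(C,0)^*\hookrightarrow H^0(\cB,\cL^k).
\end{equation}

Let $\widetilde U=\tC\setminus p$. The stack $\widetilde\cB$ is the quotient of the affine Grassmannian by the integral ind-group $G(\cO(\widetilde U))$, and the sections of $\widetilde\cL^k$ on the Grassmannian form the space $L(0)^*$, see \cite{LS}. Let $\bar L$ be the space of coinvariants of $L(0)$ under $\g$ tensored with the conductor ideal of $\cO(\widetilde U)$. It is finite-dimensional, as in Lemma~\ref{semi}. It integrates to an algebraic representation of $G(\tR/\fc)$, because this group is simply connected with perfect Lie algebra. The projection $L(0)\to\bar L$ therefore gives a section of $\widetilde\cL^k$ with values in the vector bundle associated with $\bar L$. An element of $\VV(C,0)^*$ is a $G(R/\fc)$-invariant functional on $\bar L$, so it can be applied to this section over $\cB$. Pulling the result back to the affine Grassmannian recovers the functional. This proves \eqref{inj}.

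\smallskip
{\it Step 2: Sections give pluricanonical forms.}
The equivalence in Theorem~\ref{model} is equivariant, since $G(\tR)$ is connected and has no nontrivial characters. Together with $K_{\widetilde\cB}=\widetilde\cL^{-2h}$, it gives a section $\omega$ of $K_\cZ\T\cL^{2h}$ which vanishes exactly on $\cZ\setminus\cB$. This boundary has finitely many components. So multiplication by $\omega^m$, for $m$ large, removes the poles of all sections in \eqref{inj}. We fix such an $m\ge1$, put $l=2hm+k$, and obtain
\begin{equation}\label{inj2}
\VV(C,0)^*\hookrightarrow H^0(\cZ,K_\cZ^m\T\cL^l).
\end{equation}

\smallskip
{\it Step 3: A projective family.}
Choose a flat projective family $(C_t)_{t\in T}$ over a smooth affine curve, with $C_0=C$, all other fibres smooth, and a section $p$. Let $\cM\to T$ be the projective moduli space of semistable torsion-free sheaves of rank $n$ and degree $0$ on the fibres \cite{Si}. The inverse determinant of cohomology of $F((g-1)p)$ descends to a line bundle $\Theta$ on $\cM$. It is relatively ample, since a positive power is the polarization from Simpson's construction (see \cite[\S8.1]{HL}). On the semistable part of $\cZ$ it pulls back to $\cL$, because $\det\cF_p$ is trivial.

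The stable $G$-bundles on the fibres form a smooth stack over $T$. Their automorphism groups equal the centre of $G$, so the stack is a gerbe over a smooth algebraic space $X^\circ\to T$ with irreducible fibres. The fibre $X_0^\circ$ is not empty, because $F$ is stable whenever $\nu^*F$ is. Indeed, a torsion-free quotient $F''$ of rank $r$ has colength at most $r\delta$ in $\nu^*F''/\mathrm{torsion}$, so its degree is at least the degree of the latter.

The $G$-structure of a stable bundle is unique up to a scalar, and $\g$ is a direct summand of the $G$-module $\mathfrak{gl}_n$. Hence $X^\circ\to\cM$ is injective and unramified. By Zariski's main theorem, $X^\circ$ is open in the normalization of the closure of its image. Complete this normalization to a normal projective variety $X$ over the smooth completion $\overline T$, so that $\Theta$ extends to a relatively ample $\Q$-divisor.

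Let $Y\to X$ be a resolution, isomorphic over $X^\circ$, such that the closure $S$ of $X_0^\circ$ is smooth and the fibres over $\overline T\setminus T$ have simple normal crossing support. We write $\Theta$ also for its pullback to $Y$. It is integral over $T$.

\smallskip
{\it Step 4: The forms are regular on $S$.}
A section $\sigma$ of $K_\cZ^m\T\cL^l$ defines a section of $mK_S+l\Theta$ on $X_0^\circ$. We show that it has no pole along any prime divisor $D\subset S$. The argument works for all $m,l\ge0$.

Let $O$ be the strict henselization of $\cO_{S,D}$, with uniformizer $s$ and fraction field $\Bbbk$. This field has cohomological dimension $1$, so the gerbe is trivial over it. We get a stable $G$-bundle on $C_\Bbbk$. Call a flat extension of its underlying sheaf to $C_O$ a \emph{model} if the special fibre is semistable and torsion-free. Models exist by Langton's theorem \cite{La}, \cite[\S2.B]{HL}, with no extension of $O$. Each of them induces the given map $\Spec O\to\cM$.

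For a model $\cF$, the double dual $\cE$ of $\nu^*\cF$ is a vector bundle on the regular surface $\tC_O$. Suppose that the $G$-structure extends to $\cE$ after multiplication by a power of $s$; this rescaling does not change the point of $X^\circ$. For $SL_n$ this is always the case. Then $\cE$ defines a map $\Spec O\to\widetilde\cB$, which lifts to $\cZ$ by properness. The map $\cF\to\nu_*\cE$ is injective on the special fibre, so its cokernel is $O$-flat. It follows that the universal sheaf on $\cZ$ pulls back to $\cF$, and that $\cL$ pulls back to $\Theta$.

The lift spreads out to a generically \'etale map $f:S'\to\cZ$, where $S'$ is an \'etale neighbourhood of the generic point of $D$. Base change to a smooth chart of $\cZ$ gives a map between smooth spaces of equal dimension. Hence the Jacobian $f^*K_\cZ\to K_{S'}$ is regular, and it vanishes exactly where $f$ is not \'etale. So $\sigma$ has no pole along $D$.

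For $Sp_n$ we may have to adjoin a square root of $s$, as usual in semistable reduction for bundles with forms (compare \cite{Fa2}). A sum of models is a model, since semistable sheaves of degree $0$ on the thickenings of the special fibre form an abelian category. Since $C$ is Gorenstein, the dual $\cF^\vee$ of a model with respect to the symplectic form is a model. Choose $\cF$ maximal subject to $\cF\subset\cF^\vee$, and let $j\ge0$ be minimal with $s^j\cF^\vee\subset\cF$. If $j\ge2$, then $\cF+s^{j-1}\cF^\vee$ contradicts maximality. Thus
$$
s\cF^\vee\subset\cF\subset\cF^\vee .
$$
If one inclusion is an equality, the rescaled form is perfect on $\cE$, and we are in the previous case.

Otherwise put $u=\sqrt s$. Then $\cF'=\cF\oplus u\cF^\vee$ is a self-dual model over $O[u]$. As before it gives $f:S'\to\cZ$, but now $S'\to S$ has ramification index $2$ along a divisor $D'$ over $D$. The Galois involution acts with opposite signs on the two nonzero summands of
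$$
\cF'/u\cF'=\cF/s\cF^\vee\oplus\cF^\vee/\cF .
$$
So the special fibre of the corresponding bundle on $\tC$ has a nonscalar automorphism and is not stable. Therefore $f(D')$ lies in a locus of codimension at least $2$, and $f$ is not \'etale along $D'$. The pullback of $\sigma$ thus vanishes to order at least $m$ along $D'$ as a pluricanonical form. Since $K_{S'/S}=D'$, this again says that $\sigma$ has no pole along $D$.

With \eqref{inj2} we conclude that
\begin{equation}\label{ineq}
\dim\VV(C,0)\le h^0(S,mK_S+l\Theta).
\end{equation}

\smallskip
{\it Step 5: Extension.}
Let $t\in T$ be general. Step~4 applies also to the smooth curve $C_t$, with $Z$ a point and $Y_t$ in place of $S$. It shows that $K_{Y_t}+2h\Theta$ is effective. Hence a multiple of $mK_{Y_t}+l\Theta$ is effective.

Let $Y_\infty$ be a fibre over a point outside $T$, and put
$$
mA=l\Theta+jY_\infty,\qquad m\Delta=\lceil mA\rceil-mA,\qquad M=m(K_Y+S+A+\Delta).
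$$
For large $j$ the divisor $M$ is pseudo-effective, and $A$ is the pullback of an ample divisor on $X$. The augmented base locus of $A$ is then the exceptional locus of $Y\to X$, which does not contain $S$. By Theorem~\ref{EP}, every section of $M|_S=mK_S+l\Theta$ extends to $Y$. The restriction map factors through the fibre at $0$ of the direct image of $\cO_Y(M)$, which is locally free on $\overline T$. Therefore
$$
h^0(S,mK_S+l\Theta)\le h^0(Y_t,mK_{Y_t}+l\Theta).
$$
A section on the right pulls back to a section of $\cL^{l-2hm}=\cL^k$ on the stable locus of $\Bun_G(C_t)$. It extends to the whole stack, since the complement has codimension at least $2$. So the right hand side is at most $\Ver_g(0)$, and \eqref{ineq} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{A} and~\ref{B}]
By Theorem~\ref{upper}, Proposition~\ref{glue}, Corollary~\ref{lower} and \eqref{fact},
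$$
\Ver_g(0)\ge\sum_{\vm}d_R(\vm)\Ver_{\tilde g}(\vm)\ge\sum_{\vm}\Ver_\gamma(\vm)\Ver_{\tilde g}(\vm)=\Ver_g(0).
$$
Hence $d_R(\vm)=\Ver_\gamma(\vm)$ whenever $\Ver_{\tilde g}(\vm)>0$ for some $\tilde g\ge3$.

If $\sum\mu_a$ is not in the root lattice, then $L(\vm)$ has no $\g$-invariants, and both numbers vanish by Corollary~\ref{lower}. Suppose that $\sum\mu_a$ is in the root lattice. Let $V$ be the class of the defining representation in the fusion ring, and let $z$ be the order of the centre of $G$. The product $V\cdot\la$ is the sum of all $\la+\epsilon\in P_k^+$ with $\epsilon$ a weight of $V$. Adding boxes one at a time, we see that any $\la\in P^+_k$ in the root lattice occurs in $V^j$ for some $j$ divisible by $z$. Also $1$ occurs in $(V^*)^z$. So $\la$ occurs in $(VV^*)^j$, and hence in $(\sum\mu\mu^*)^{\tilde g}$ for $\tilde g\ge j$. Taking for $\la$ the dual of a constituent of $\mu_1\cdots\mu_b$, we get $\Ver_{\tilde g}(\vm)>0$ for large $\tilde g$.

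This proves Theorem~\ref{B}. We saw in Section~\ref{setup} that Theorem~\ref{A} follows.
\end{proof}

\section{Other algebras and other singularities}\label{other}
In each of the following examples $d_R(\vm)>\Ver_\gamma(\vm)$. So the Verlinde formula fails on the curve constructed in Corollary~\ref{lower}.

\subsection{A space curve}
Let $R$ be the union of the three coordinate axes in $\C^3$. Then $\gamma=0$, and $d_R(\vm)$ is the dimension of the invariants in the tensor product of the three finite-dimensional $\g$-modules with highest weights $\mu_a$. For $\g=\msl_2$, $k=2$ and three adjoint representations it equals $1$, while $\Ver_0(\vm)=0$.

\subsection{The algebra $E_8$}
For the cusp $R=\C[[t^2,t^3]]$, both the vacuum and the conformal vector lie in $L(0)^{\g\T R}$. For $E_8$ at level $1$, however, $\Ver_1(0)=1$. This reflects the discrepancy between Zhu's algebra and the $C_2$-algebra noted in \cite{GG}.

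\subsection{The orthogonal algebras}
\begin{prop}
Let $\g=\mso_{2r}$ with $r\ge64$, let $k=1$, and let $R=\C[[x,y]]/(x^4-y^4)$. Then $d_R(0,0,0,0)>\Ver_\gamma(0,0,0,0)$.
\end{prop}
\begin{proof}
Here $\gamma=3$, and the Verlinde number is $4^3=64$. The subspace of $L(0)$ killed by $\g\T t^2\C[[t]]$ is dual to $A_{[2]}(\g;1)$. It consists of the polynomials on $\g$ killed by $\partial_e^2$ for all $e\in G\cdot e_\theta$, and $\g\T t$ acts on it by differentiation. The Pfaffian is such a polynomial, because each $e$ has rank $2$.

The image of $\fm$ in $t\tR/t^2\tR=\C^4$ is a plane. For every $c$ in the annihilator of this plane, $\Pf(c_1x_1+\dots+c_4x_4)$ is therefore a $\g\T R$-invariant vector in $L(0)^{\T4}$. The annihilator is two-dimensional and the Pfaffian has degree $r$, so these vectors span a space of dimension $r+1>64$.
\end{proof}

At simple singularities our argument gives no answer for $\mso_n$. The orthogonal analogue of the tower in Section~\ref{symp} has anticanonical class $2n-2$ times the Pfaffian class, while $2h=2n-4$. So the inequality of Theorem~\ref{model} fails for this tower.

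\end{document}
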